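\documentclass[preprint,aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\stp}{s_{\rm top}}

\begin{document}

\title{Sharp laws for the Everett phone in a diluted multiverse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Non-linear quantum evolution has been argued to obstruct the identification of the inflationary multiverse with the many worlds of quantum mechanics. It has also been argued that the tiny weight $w$ of a branch dilutes such effects away. We determine how much protection dilution gives in Polchinski's theory, for a finite-dimensional system obeying one non-degeneracy condition. From any background, a branch of weight $w$ can send a bit to another light branch in a time of order $w^{-1/2}$, and can steer the rest of the multiverse in a time of order $w^{-1}$. Both exponents are optimal. The capacity of the link stays bounded away from zero as $w\to0$ if and only if the non-linear evolution has positive topological entropy.
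\end{abstract}

\maketitle

\section*{Can the lightest branch shake the tree?}

In Everett's account of measurement \cite{Ev}, every outcome occurs in a branch of the wave function, and the linearity of the Schr\"odinger equation keeps the branches from affecting one another. Half a century later, Bousso and Susskind \cite{BS} and Nomura \cite{Nom} proposed that the universes of eternal inflation are branches of this kind. Predictions for one universe should then follow from a Born rule built on a unitary evolution operator.

Linearity can, however, be questioned. Weinberg formulated a non-linear quantum mechanics \cite{Wein}, which Gisin found to allow superluminal signals \cite{Gisin}. Polchinski removed these signals by letting the Hamiltonian of a system depend only on its reduced density matrix. He then showed by an example that different branches can communicate, through what he called an Everett phone \cite{Pol}. Bertolami and Herdeiro \cite{BH} drew the cosmological conclusion: such terms, which they expect from quantum cosmology and string field theory, would make the proposal of Refs.~\cite{BS,Nom} untenable. Their argument is qualitative and does not involve the weights of the branches.

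More recent work has shown that the weights matter. Kaplan and Rajendran \cite{KR} pointed out that if inflation has produced $N$ comparable branches, an experiment done in one of them has its non-linear signal suppressed by about $1/N$. This caveat applies to the laboratory searches for signals between branches \cite{Polk,Mel}. Hsu \cite{Hsu} has proved that a regular evolution law which is independent of the weights is linear. He has also shown that, for smooth laws, a branch of weight $w$ changes the equations of motion of heavy branches only at order $w$. These estimates suggest that a light branch needs a time of order $1/w$ to be heard, and that the obstacle of Ref.~\cite{BH} disappears in a multiverse that has branched enough.

Is that so? How long does the Born rule of a light branch survive? How much can such a branch do to the others, and how many bits per second can it send? Non-linear evolution is known to amplify small differences between states, in particular near an instability or with controls that act on the whole state \cite{AL,CY,BEH}. Here, by contrast, only a fraction of order $w$ of the wave function is controlled, and no instability is assumed.

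We answer these questions in Polchinski's theory. The passive branches act as a medium that stores the influence of the sender, and Liouville's theorem prevents the medium from losing it. This gives a signalling time $w^{-1/2}$ from every background, with a matching lower bound for stable ones. When the medium is chaotic, the capacity is not diluted at all.

Several of our tools come from other subjects. The growth of reachable sets in an incompressible flow is taken from the work of Nolen and Novikov \cite{NN} and of Burago, Ivanov and Novikov \cite{BIN}. The duality between controlling and observing a Hamiltonian system is classical \cite{vdS}. The idea of writing messages into a chaotic orbit with small controls is due to Hayes, Grebogi and Ott \cite{HGO}.

\section*{Non-linear quantum mechanics of light branches}

\subsection*{The model}

Consider a system with Hilbert space $\mathbb{C}^d$, $d\ge2$, and a smooth energy function $h$ on its positive definite density matrices. Let $H(\rho)$ be the traceless gradient, $dh=\tr(H\,d\rho)$. The Hessian $B(\rho)=DH(\rho)$ is a symmetric linear map on traceless Hermitian matrices. Linear quantum mechanics is the case $B=0$. We set $\hbar=1$ and use the operator norm for matrices.

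The state of the multiverse is $\sum_a\sqrt{w_a}\,|a\rangle\otimes\psi_a$. The $|a\rangle$ are permanent orthonormal records, and $\psi_a$ is a unit vector of the system and of finite-dimensional ancillas. If $\rho_a$ is the reduced state of the system in $\psi_a$, Polchinski's prescription reads
\begin{equation}\label{eq:branch}
i\dot\psi_a=\big[H(\rho)\otimes 1+K_a(t)\big]\psi_a,\qquad \rho=\sum_a w_a\rho_a .
\end{equation}
The linear Hamiltonian $K_a$ describes what is done in branch $a$. It may be arbitrarily strong and may include instantaneous unitaries. A measurement is a unitary that writes its result in an ancilla. No operation connects different records, unlike in the protocol of Ref.~\cite{Viol}, so no message passes when $B=0$.

Only two branches are active: a sender $S$ of weight $w$ and a receiver $R$ of weight $w'\le w$. All others have $K_a=0$. The operations $K_S$ depend on the message, while $K_R$ and the initial state do not. We also allow the receiver to expose $k$ copies of the system, called probes, to $H(\rho)$. Then $\rho_R$ denotes the average of their reduced states. Equation~(\ref{eq:branch}) is the case $k=1$. Larger $k$ is natural for a one-body non-linearity, and is needed only for the limit $k\to\infty$ in Theorem~\ref{th:cap}.

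Fix the unitary orbit $\cO$ of a positive definite density matrix other than $1/d$. It is a compact connected manifold of dimension $n\geq2$. Initially $\rho_S=\rho_R=1/d$ and $\rho=x_0\in\cO$, which is possible for all small $w$. Put
\begin{equation}
x=\sum_{a\ne S,R}w_a\rho_a+\frac{w+w'}{d},\qquad
v=w\Big(\rho_S-\frac1d\Big)+w'\Big(\rho_R-\frac1d\Big).
\end{equation}
Then $\rho=x+v$, and Eq.~(\ref{eq:branch}) gives exactly
\begin{equation}\label{eq:control}
\dot x=-i[H(x+v),x],\qquad \|v\|\le2w .
\end{equation}
Thus $x$, which we call the background, stays on $\cO$. The solution with $v=0$ is the free flow $\varphi_t$.

We call an active branch \emph{neutral} when its reduced state is $1/d$. If the receiver is neutral, the sender can realize any piecewise constant traceless $v$ with $\|v\|\le w/d$. It swaps in a system prepared in the state $1/d+v/w$, and holds it there with $K_S=-H(x+v)$, computed in advance from Eq.~(\ref{eq:control}).

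The orbit carries the usual symplectic form,
\begin{equation}\label{eq:omega}
\omega_x(-i[A,x],\xi)=\tr(A\xi),
\end{equation}
and $\varphi_t$ is the Hamiltonian flow of $h|_\cO$. We measure distances on $\cO$ with the Hilbert--Schmidt Riemannian metric and normalize $\vol\cO=1$. The Riemannian and Liouville volumes are both unitarily invariant, hence proportional. Therefore $\varphi_t$ preserves $\vol$.

Our hypothesis is that a small displacement of the background eventually shows up in the Hamiltonian.

\medskip\noindent
\textbf{Condition (V).} For every $x\in\cO$ and every non-zero tangent vector $\xi$ at $x$, the function
\begin{equation}\label{eq:b}
b(t)=B(\varphi_tx)\,D\varphi_t(x)\,\xi,\qquad t\ge0,
\end{equation}
is not identically zero.
\medskip

The condition holds whenever $B$ is invertible on $\cO$. This covers every $h$ with definite Hessian and almost every quadratic $h$, with any linear part.

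It also holds for the standard weak non-linearities. Let $H(\rho)=H_0+\lambda B_1(\rho-1/d)$ with $B_1$ constant, and suppose that the Bohr frequencies of $H_0$ are distinct and non-zero. In the eigenbasis of $H_0$, suppose that $B_1(|j\rangle\langle l|)\ne0$ for $j\ne l$, and that $B_1$ is injective on traceless diagonal matrices. Then (V) holds for all small $\lambda\neq0$. Indeed, a sequence of violations with $\lambda\to0$ would give, by compactness, a traceless $\xi\ne0$ with $B_1(e^{-iH_0t}\xi e^{iH_0t})=0$ for all $t\geq 0$. Separating the frequencies gives $\xi=0$.

For a qubit with $B_1\ne0$, these assumptions hold for almost every $H_0$. The same is true of the lattice Gross--Pitaevskii equation in any dimension $d$, where $B_1$ keeps the diagonal in the basis of sites. There it suffices that the matrix of eigenvectors have no zero entry, and that the matrix of its squared moduli be invertible.

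Some condition is necessary. For a qubit with $h=(\tr\rho\sigma_z)^2$, the quantity $\tr x\sigma_z$ is conserved. The Hamiltonian then never changes by more than $O(w)$, and a signal does take a time of order $1/w$ at least.

\subsection*{Three laws}

Below, $w$ is sufficiently small. The positive constants $c,C$ depend only on $h$, $\cO$ and $k$, and may change from line to line. Messages are equally likely.

\begin{theorem}[Latency]\label{th:lat}
(i) Assume (V). From every $x_0\in\cO$, the sender can transmit one bit with arbitrarily small error in a time $Cw^{-1/2}$.

(ii) Let $x_0$ be a non-degenerate local minimum or maximum of $h|_\cO$. Under any protocol, and for $t\le c/w$, each $\psi_a(t)$ lies within $Cw(t+t^2)$ of the solution of the linear equation obtained by replacing $H(\rho)$ with $H(x_0)$. Consequently, sending one bit with error at most $1/4$ takes a time at least $cw^{-1/2}$.
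\end{theorem}

The equilibria in (ii) are not exceptional. By Sard's theorem, $h|_\cO$ is a Morse function for almost every choice of the linear part of $h$, and its minimum is then of this type. The von Neumann entropy is constant on $\cO$, so thermal states that are non-degenerate minima of the free energy also qualify. In all these cases, under (V), the latency is exactly of order $w^{-1/2}$.

\begin{theorem}[Control]\label{th:con}
Assume (V). The sender alone can drive the background from any $x_0\in\cO$ to any $x_1\in\cO$ in a time at most $C/w$. For some pairs, every protocol needs a time at least $c/w$.
\end{theorem}

The capacity $\cC_k(w)$ is the supremum of the limiting rates $(\ln M)/T$ over sequences of protocols that send one of $M$ messages in a time $T\to\infty$, with error tending to zero. Let $\stp$ be the topological entropy of the free flow on $\cO$, per unit time \cite{Walters}.

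\begin{theorem}[Capacity]\label{th:cap}
Assume (V).

(i) One has $\cC_k(w)\ge c\sqrt w$. If the free flow is generated by a fixed linear Hamiltonian, then also $\cC_k(w)\le C\sqrt w$.

(ii) There are numbers $\gamma_k\geq0$, independent of $w$, $w'$ and $x_0$, such that
\begin{equation}
\gamma_k\le\liminf_{w\to0}\cC_k(w)\le\limsup_{w\to0}\cC_k(w)\le\stp,
\qquad \lim_{k\to\infty}\gamma_k=\stp .
\end{equation}
If $\stp>0$, then already $\gamma_1>0$. Hence the capacity vanishes with the weight if and only if $\stp=0$.
\end{theorem}

All these cases occur. Adding $\mu\tr\rho^2$ to $h$ leaves the free flow unchanged, and for large $\mu$ it makes $B$ positive definite on $\cO$. So every smooth Hamiltonian flow on $\cO$ is the free flow of a model obeying (V). For $d\ge3$ one has $n\ge4$, and a Hamiltonian horseshoe \cite{HM} placed in a Darboux chart gives $\stp>0$.

\subsection*{Steering the background}

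By (V) and compactness of the unit tangent bundle, there are $\tau,b_0>0$ such that
\begin{equation}\label{eq:uniform}
\max_{0\le t\le\tau}\|b(t)\|\ge b_0\|\xi\|\qquad\text{for all }(x,\xi).
\end{equation}
Write $f=\varphi_\tau$, and call a time interval of length $\tau$ a slot. Divide the slot into equal cells of length $s$. Let $U(t)$ be the propagator of $H(\varphi_tx)$ from the beginning of the cell containing $t$.

On the slot, $\|\dot b\|\le C\|\xi\|$ and $\|U-1\|\le Cs$. On a cell $I$ that contains a maximum in Eq.~(\ref{eq:uniform}), both of the following integrals therefore have norm at least $s(b_0-Cs)\|\xi\|$. We fix $s$ so small that, for every $x$ and $\xi\ne0$, some cell $I$ satisfies
\begin{equation}\label{eq:cells}
\int_I b\,dt\ne0,\qquad \int_I U^\dagger b\,U\,dt\ne0 .
\end{equation}

\begin{lemma}\label{lem:ball}
There is $c_1>0$ such that, in one slot and with a neutral receiver, the sender can take any $x\in\cO$ to any point within distance $c_1w$ of $f(x)$.
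\end{lemma}

\begin{proof}
Let $v$ be constant on each cell, and let $G(x,v)$ be the endpoint of Eq.~(\ref{eq:control}). This map is smooth and $G(x,0)=f(x)$. With $x_t=\varphi_tx$, its derivative in $v$ at $v=0$ is
\[
Lv=\int_0^\tau D\varphi_{\tau-t}(x_t)\big(-i[B(x_t)v(t),x_t]\big)\,dt .
\]
The invariance of $\omega$, Eq.~(\ref{eq:omega}) and the symmetry of $B$ give
\[
\omega\big(Lv,Df(x)\xi\big)=\int_0^\tau\tr\big(v(t)\,b(t)\big)\,dt .
\]
By Eq.~(\ref{eq:cells}), for each $\xi\neq0$ this is non-zero for some $v$. No non-zero vector is thus $\omega$-orthogonal to the range of $L$, so $L$ is onto. By the implicit function theorem, the image of $\{\|v\|\le w/d\}$ contains a ball of radius $c_1w$ about $f(x)$. The constant is uniform because $\cO$ is compact.
\end{proof}

For a compact set $A\subset\cO$, let $A^r$ be its closed $r$-neighbourhood. Define
\begin{equation}
A_0=\{x_0\},\quad A_{j+1}=(fA_j)^{c_1w};\qquad
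A'_0=\{x_1\},\quad A'_{j+1}=f^{-1}\big((A'_j)^{c_1w}\big).
\end{equation}
By Lemma~\ref{lem:ball}, every point of $A_j$ can be reached from $x_0$ in $j$ slots, and $x_1$ can be reached from every point of $A'_j$ in $j$ slots.

\begin{lemma}\label{lem:vol}
Both $A_j$ and $A'_j$ have volume at least $\min\{1/2,(cwj)^n\}$.
\end{lemma}

\begin{proof}
On a closed connected manifold there is $\kappa>0$ such that a set of volume $V\le1/2$ has boundary measure at least $\kappa V^{1-1/n}$ \cite{Chavel}. For non-empty $A$, the increasing function $V(r)=\vol A^r$ therefore obeys $(V^{1/n})'\ge\kappa/n$ for almost every $r>0$ with $V(r)\le1/2$. Hence
\[
(\vol A^r)^{1/n}\ge\min\big\{2^{-1/n},\,(\vol A)^{1/n}+\kappa r/n\big\}.
\]
Since $f$ preserves volume, the claim follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:con}]
For some $j\le C/w$, the closed sets $A_j$ and $A'_j$ both have volume at least $1/2$. Their union cannot be disjoint: it would then be closed and of full volume, hence all of $\cO$, which is connected. Passing through a common point takes $x_0$ to $x_1$ in $2j$ slots.

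For the converse, Eq.~(\ref{eq:control}) gives, under any protocol,
\begin{equation}\label{eq:energy}
\frac{d}{dt}h(x)=-i\tr\Big(\big(H(x+v)-H(x)\big)\,[x,H(x)]\Big).
\end{equation}
The right side is $O(w)$, so joining two fixed points of different energy takes a time at least $c/w$. If $h$ is constant on $\cO$, then $[x,H(x)]=0$ and $\|\dot x\|\le Cw$. The same bound then holds for any two fixed distinct points.
\end{proof}

\subsection*{Sending one bit}

The receiver is itself a source of $H(\rho)$. It avoids disturbing the background by using probes that are maximally entangled with ancillas, because these stay neutral under any unitary acting on the probe. The next lemma adapts Hamiltonian discrimination \cite{CPR} and fast averaging \cite{VKL} to such a probe.

\begin{lemma}\label{lem:listen}
Let $H^{(0)}(t)$ and $H^{(1)}(t)$ be known, continuous and traceless on a time interval, with $\int\|H^{(1)}-H^{(0)}\|\,dt\ge\pi d^2$. A receiver that stays neutral can decide which of them acts, with arbitrarily small error.
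\end{lemma}

\begin{proof}
The receiver applies $-H^{(0)}$ to one maximally entangled probe, which then feels either $0$ or $\Delta=H^{(1)}-H^{(0)}$. Since $\Delta$ is traceless, its largest eigenvalue satisfies $\nu\ge\|\Delta\|/(d-1)$.

Conjugate successive short stretches of the evolution by a finite list of unitaries. This does nothing in the first case. In the second, it replaces $\Delta$ by the average of its conjugates, with an error that vanishes with the switching time. On each short interval, choose unitaries that carry the top eigenvector to a basis vector $|l\rangle$ and then apply the clock and shift operators on its orthogonal complement. The average is
\[
\frac{\nu}{d-1}\big(d\,|l\rangle\langle l|-1\big).
\]
So $|l\rangle$ acquires a phase, relative to the other basis vectors, at the rate $d\nu/(d-1)\ge\|\Delta\|/d$.

The total phase available is at least $\pi d$. The receiver spends $2\pi l/d$ on each $l=1,\dots,d-1$, which uses $\pi(d-1)$. Up to a global phase and the averaging error, the two possible states of the entangled pair then have overlap $d^{-1}\sum_{l=0}^{d-1}e^{-2\pi il/d}=0$. The receiver swaps in a fresh pair and measures the old one.
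\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lat}]
(i) Let $F(x)$ be the function $t\mapsto H(\varphi_tx)$ on $[0,\tau]$, with the $L^1$ norm. Its derivative along $\xi$ is $b$, so $F$ is an immersion by Eq.~(\ref{eq:uniform}). By compactness, $\cO$ is covered by finitely many sets on each of which $\dist(x,y)\le C\|F(x)-F(y)\|$. It follows that, for every function $z$ and every $r>0$,
\begin{equation}\label{eq:small}
\vol\{y:\|F(y)-z\|\le r\}\le Cr^n .
\end{equation}

Take $q=\lceil a w^{-1/2}\rceil$, with a constant $a$ to be fixed. For small $w$, Lemma~\ref{lem:vol} gives $\vol A_q\ge(cwq)^n$. Each $f^j$ preserves volume. By Eq.~(\ref{eq:small}), for each $j$ at least half of the points $y\in A_q$, by volume, therefore satisfy
\[
\|F(f^jy)-F(f^{j+q}x_0)\|\ge c_2wq ,
\]
where $c_2>0$ does not depend on $a$. Sum over $0\le j<q$ and average over $A_q$. We obtain a point $y\in A_q$ with
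\begin{equation}
\int_0^{q\tau}\big\|H(\varphi_ty)-H(\varphi_{t+q\tau}x_0)\big\|\,dt\ \ge\ \tfrac12c_2wq^2\ \ge\ \tfrac12c_2a^2 .
\end{equation}
Fix $a$ so that the last number is at least $\pi d^2$.

To send $0$, the sender stays neutral. To send $1$, it steers to $y$ during the first $q$ slots and then turns neutral. The receiver is neutral throughout, and applies Lemma~\ref{lem:listen} during the next $q$ slots. The total time is $2q\tau\le Cw^{-1/2}$.

(ii) Near $x_0$, the quantity $E=|h(x)-h(x_0)|$ is comparable to $\dist(x,x_0)^2$. Since $x_0$ is critical, $[x_0,H(x_0)]=0$, and so $\|[x,H(x)]\|\le C\sqrt E$. Equation~(\ref{eq:energy}) gives $\dot E\le Cw\sqrt E$. Hence $\dist(x,x_0)\le Cwt$ as long as $x$ stays in this neighbourhood, which it does for $t\le c/w$. Therefore
\[
\|H(\rho(t))-H(x_0)\|\le Cw(1+t).
\]
Duhamel's formula now bounds the distance between $\psi_a(t)$ and the linear solution by $Cw(t+t^2)$, whatever $K_a$ may be.

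The linear solution for the receiver is the same for both messages. An error of at most $1/4$ requires its two final states to have trace distance at least $1/2$, and hence norm distance at least $1/2$. This forces $t\ge cw^{-1/2}$.
\end{proof}

\subsection*{Sending many bits}

We first bound what any receiver can learn. We use the small incremental entangling theorem \cite{SIE}. It states that, for a bipartite pure state with arbitrary ancillas, an interaction $W$ that involves a $d$-dimensional factor on one side changes the entanglement entropy at a rate of at most a universal constant times $\|W\|\ln d$.

\begin{lemma}\label{lem:info}
Consider a protocol with $M$ messages, duration $T$ and error $P_e$. Suppose that the messages fall into $\mathcal N$ classes, and that within each class the backgrounds $x^m(t)$ stay within $\eta$ of one piecewise continuous curve $y(t)$ in $\cO$. Then
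\begin{equation}\label{eq:info}
(1-P_e)\ln M\le\ln2+\ln\mathcal N+C(\eta+w)T .
\end{equation}
\end{lemma}

\begin{proof}
For one class, form the normalized vector proportional to $\sum_m|m\rangle\otimes\psi_R^m(t)$, where the $|m\rangle$ are auxiliary orthonormal vectors. It starts as a product. It evolves under terms that act on the receiver alone, namely $K_R$ and $H(y(t))$, and under one interaction for each probe,
\[
W=\sum_m|m\rangle\langle m|\otimes\big[H(\rho^m(t))-H(y(t))\big],\qquad \|W\|\le C(\eta+w).
\]
Its entanglement entropy at time $T$ is therefore at most $C(\eta+w)T$. This is the entropy of the receiver's state averaged over the class. Mixing the classes adds at most $\ln\mathcal N$. The inequalities of Holevo and Fano give Eq.~(\ref{eq:info}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cap}]
\emph{Part (i).} Repeat the protocol of Theorem~\ref{th:lat}(i), each time starting from the background left by the previous bits. The receiver infers this background from the bits it has decoded, and it remains neutral even if it errs. The error per bit can be made arbitrarily small at fixed duration, so $\cC_k(w)\ge c\sqrt w$.

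Suppose now that the free flow is linear, and hence isometric. Over a time $L=w^{-1/2}$, a solution of Eq.~(\ref{eq:control}) departs from the free orbit by at most $CwL=C\sqrt w$. Fix a maximal $\sqrt w$-separated subset of $\cO$, and label a message by points $z_j$ of this subset nearest to $x(jL)$. There are at most $Cw^{-n/2}$ choices of $z_0$. Since $z_{j+1}$ lies within $C\sqrt w$ of $\varphi_Lz_j$, it has a number of choices bounded independently of $w$. Use the free orbit of $z_j$ as the reference curve on the $j$th interval. Lemma~\ref{lem:info} applies with $\eta=C\sqrt w$ and $\ln\mathcal N\le C\ln(1/w)+C\sqrt w\,T$, which gives $\cC_k(w)\le C\sqrt w$.

\emph{Upper bound in (ii).} We count pseudo-orbits, as in Ref.~\cite{BaS}. Fix $\epsilon>0$. By the definition of $\stp$, there is a time $L$ and a family of at most $e^{(\stp+\epsilon)L}$ free orbits, such that every free orbit stays within $\epsilon$ of one of them on $[0,L]$. For small $w$, Gr\"onwall's inequality keeps every solution of Eq.~(\ref{eq:control}) within $\epsilon$ of a free orbit on any interval of length $L$. Lemma~\ref{lem:info} then applies with $\eta=2\epsilon$ and $\ln\mathcal N\le(\stp+\epsilon)L\lceil T/L\rceil$. Hence $\limsup_{w\to0}\cC_k(w)\le\stp+C\epsilon$, and $\epsilon$ is arbitrary.

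\emph{Lower bound in (ii).} If $\stp=0$, take $\gamma_k=0$. Otherwise we construct a measurement, then a code, and then bound the error.

In each cell, the receiver lets each of its $k$ probes evolve freely, maximally entangled with a fresh ancilla. At the end of the cell it replaces the pairs, and subjects each old pair to a fixed informationally complete measurement. It is thus always neutral. Suppose that the sender is neutral too, and that the slot begins with background $x$. Let $p_x$ be the joint distribution of the outcomes of one probe over the slot. Given the message, different probes and different slots give independent outcomes.

The map $x\mapsto p_x$ is an immersion. Indeed, the variation of the propagator $U_I$ of a cell along $\xi$ satisfies $U_I^\dagger\,\delta U_I=-i\int_IU^\dagger b\,U\,dt$. This matrix is traceless and, by Eq.~(\ref{eq:cells}), non-zero for some cell. The state of the corresponding pair, and hence its outcome distribution, then varies at first order. By compactness there are $\epsilon_0,C_0>0$ such that
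\begin{equation}\label{eq:bilip}
\dist(x,y)\le\epsilon_0\quad\Longrightarrow\quad\dist(x,y)\le C_0\|p_x-p_y\|_1 .
\end{equation}

Fix $0<r<\tau\stp$, and let $\Lambda\ge1$ be a Lipschitz constant of $f$. By the definition of $\stp$, there is $0<\epsilon\le\epsilon_0/\Lambda$ with the following property. For infinitely many $N$, there is a set $X_N$ of at least $e^{rN}$ points, any two of which satisfy $\max_{0\le j<N}\dist(f^jy,f^jy')>\epsilon$.

We thin out $X_N$ by a Hamming-ball count in the manner of Katok \cite{Katok}. Partition $\cO$ into $J$ pieces of diameter at most $\epsilon$. Put $\delta=\epsilon/(2C_0)$ and fix $0<\alpha<1/2$. Say that $x$ and $y$ \emph{differ} in slot $j$ if $\|p_{f^jx}-p_{f^jy}\|_1>\delta$. Call them \emph{close} if they differ in at most $\alpha N$ of the slots $0\le j<N$.

Fix $x$. Label each $y\in X_N$ that is close to $x$ by the set $D$ of slots in which it differs from $x$, together with the piece containing $f^jy$ for each $j\in D\cup\{0\}$. We claim that two points $y,y'$ with the same label obey $\dist(f^jy,f^jy')\le\epsilon$ for all $j<N$, and therefore coincide. For $j\in D\cup\{0\}$ this is immediate. For any other $j$, induction gives $\dist(f^jy,f^jy')\le\Lambda\epsilon\le\epsilon_0$. Both outcome distributions lie within $\delta$ of $p_{f^jx}$, so Eq.~(\ref{eq:bilip}) improves the bound to $2C_0\delta=\epsilon$. This proves the claim.

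The number of points of $X_N$ close to $x$ is thus at most the number of labels, which is at most $Je^{\beta N}$ with
\[
\beta=-\alpha\ln\alpha-(1-\alpha)\ln(1-\alpha)+\alpha\ln J .
\]
A greedy selection leaves at least $e^{(r-\beta)N}/J$ points, no two of which are close. Choose $M$ of them as codewords.

The sender steers the background to the codeword, using Theorem~\ref{th:con}, and then turns neutral. This takes a fixed time of order $1/w$, which does not affect the rate as $N\to\infty$. The receiver then measures for $N$ slots.

If $\|p-p'\|_1>\delta$, then $\sum\sqrt{pp'}\le(1-\delta^2/4)^{1/2}\le e^{-\delta^2/8}$. This overlap is multiplicative over independent outcomes. By the union bound, maximum likelihood decoding errs with probability at most $Me^{-k\alpha\delta^2N/8}$. Hence, for all small $w$,
\begin{equation}\label{eq:rate}
\cC_k(w)\ge\frac1\tau\min\Big\{r-\beta,\ \frac{k\alpha\delta^2}{8}\Big\}.
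\end{equation}
The right side does not depend on $w$, $w'$ or $x_0$. Let $\gamma_k$ be its supremum over the admissible choices above. Since $\beta\to0$ as $\alpha\to0$, we have $\gamma_1>0$. Taking $k\to\infty$, then $\alpha\to0$, and finally $r\to\tau\stp$, we get $\gamma_k\to\stp$.
\end{proof}

\section*{Discussion and Conclusions}

Theorem~\ref{th:lat} turns the objection of Ref.~\cite{BH} into a statement with a sharp time scale. After a time of order $w^{-1/2}$, the same initial state and the same operations in the receiver's branch can make an outcome almost certain or almost impossible, according to a choice made in another branch of weight $w$. A Born rule built on a linear evolution that preserves the records assigns the same probability in both cases. It must therefore be wrong by almost $1/2$, at least, in one of them. Conversely, in a stable multiverse such a rule holds up to errors of order $w(t+t^2)$, so the objection has no force at much earlier times.

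The instantaneous suppression found in Refs.~\cite{KR,Hsu} is present in Eq.~(\ref{eq:control}). What fails is its extrapolation to long times. The displacement of the background can grow as $wt$, and the phase it imprints on a probe as $wt^2$. For $N$ equal branches, the protection lasts for a time of order $\sqrt N$ instead of $N$. After a time of order $N$, a single branch can have set the joint state of all the passive ones to any state with the same spectrum. If the free evolution is chaotic, that branch can from then on transmit at a rate independent of $N$.

The limits of these results should be kept in mind. The system is finite-dimensional, and the constants depend on $d$ and on the strength of the non-linearity. The passive branches share one Hamiltonian and do not dissipate; damping would invalidate the volume argument. The two parties know the background and have ideal control within their own branches. The field theory of Ref.~\cite{KR}, with its retardation and infinitely many modes, is therefore not covered as it stands, and we draw no new experimental bound. We have also not classified the models that violate (V), nor determined the limiting capacity for a fixed number of probes when $\stp>0$.

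Within this setting, small weights postpone the influence of one branch on another but do not remove it. If quantum gravity produces non-linear terms of this kind, a description of the multiverse in terms of independent branches is at best an approximation, and we have determined for how long it can be relied on.

\end{document}
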